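# Optimal moment conditions for stochastic homogenization of degenerate elliptic equations in nondivergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Smart proved that fully nonlinear elliptic equations in stationary ergodic media homogenize if the inverse ellipticity has a finite $d$th moment. We show that this moment is needed only for the source term. The ellipticity ratio needs only a moment of order $d-1$, which is optimal, and it needs no moment at all under finite range of dependence. We also determine the critical exponent for linear equations, which Armstrong and Smart left open and expected to be $1$. In ergodic media it is $d$. Under finite range of dependence it is $1$ for convergence in mean and for the quenched invariance principle, and $d/2$ for uniform convergence.

## 1. Introduction

### 1.1 Setting

Let $(\tau_y)_{y\in\mathbb R^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathbb P)$. Let $\mathbb S^d$ be the symmetric matrices, with the operator norm. We usually suppress $\omega$, and we assume:

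- **(A1)** $F(M,y,\omega)$ and $0<\lambda(y,\omega)\le\Lambda(y,\omega)<\infty$ are measurable, stationary, and continuous for each $\omega$.
- **(A2)** $\lambda(y)\operatorname{tr}N\le F(M+N,y)-F(M,y)\le\Lambda(y)\operatorname{tr}N$ whenever $N\ge0$.
- **(A3)** The comparison principle holds for continuous viscosity sub- and supersolutions of $F(D^2u,y)=0$ in bounded open sets.

Put $\kappa=\Lambda/\lambda$. For a bounded Lipschitz domain $U$ and $g\in C(\partial U)$, consider
$$F(D^2u^\varepsilon,x/\varepsilon)=0\ \text{ in }U,\qquad u^\varepsilon=g\ \text{ on }\partial U.\tag{1.1}$$
A field has *finite range of dependence* if its restrictions to two sets are independent whenever their distance exceeds a fixed constant. Inside an expectation, stationary fields are evaluated at $0$.

### 1.2 Previous results

Caffarelli, Souganidis and Wang [CSW] homogenized (1.1) under uniform ellipticity. Armstrong and Smart [AS, Theorem 1] proved almost sure uniform convergence to the solution of a uniformly elliptic equation when $\Lambda$ is constant, $F(0,\cdot)$ is bounded, $F$ satisfies a uniform continuity condition implying (A3), and
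$$\mathbb E[\lambda_*^{-d}]<\infty.\tag{1.2}$$
Here $\lambda_*$ is a lower ellipticity bound valid on $B_1$. To my knowledge this is still the best result for nonlinear equations.

For each $p<d$, they gave a nonlinear counterexample with a nonzero source, finite range of dependence and a finite $p$th moment. For linear equations they wrote [AS, Section 5] that the range $1\le p<d$ remains open and that they believe $p=1$ to be critical.

Huang and Ma [HM] recently obtained algebraic rates for linear equations with finite range of dependence, still assuming (1.2). Bowman [B] proved deterministic oscillation and weak Harnack estimates for source-free equations with $\lambda^{-1}\in L^p$, $p>d-1$. He also showed that the weak Harnack inequality fails for $p<d-1$ when $d\ge3$.

For balanced lattice walks, invariance principles are known in ergodic media under determinant-type moment conditions [GZ, DGR]. For discrete-time walks in i.i.d. media they are known without moment conditions [GZ, BD]. These are linear, discrete precedents for conditions (a) and (b) below. Their proofs rely on invariant measures, which are unavailable for general $F$.

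### 1.3 New results

Fix any constant $t_0\ge0$ and measure the source by
$$\sigma(y)=\min_{|t|\le t_0}|F(tI,y)|\le|F(0,y)|.$$

**Theorem 1.** *Let $d\ge1$. Assume (A1)–(A3), $\mathbb E[(\sigma/\lambda)^d]<\infty$, and one of the following:*

*(a) $\mathbb E[\kappa^{d-1}]<\infty$;*

*(b) $\kappa$ has finite range of dependence.*

*Then there is a deterministic uniformly elliptic $\bar F$ with the following property. Almost surely, for all $U$ and $g$, the solution of (1.1) converges uniformly on $\bar U$ to the solution of $\bar F(D^2u)=0$ in $U$, $u=g$ on $\partial U$. Under (a), the ellipticity ratio of $\bar F$ is at most $C(d)\,\mathbb E[\kappa^{d-1}]$.*

This contains [AS, Theorem 1]. To see this, reverse the sign of their operator and let $\lambda(y)$ be the average of $\lambda_*(\tau_z\omega)$ over $z\in B_1(y)$. Jensen's inequality and (1.2) then give our hypotheses.

If $F(0,\cdot)=0$, as for every positively homogeneous Bellman–Isaacs operator, Theorem 1 lowers the required moment from $d$ to $d-1$. Under finite range of dependence it removes the moment condition entirely. No upper bound on $\Lambda$ is needed.

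Neither exponent can be lowered, even for linear equations.

**Theorem 2.** *Let $d\ge2$. For each statement below there is a stationary ergodic, smooth, uniformly Lipschitz field $0<A\le I$ satisfying it, where $\lambda_*=\inf_{B_1}\lambda_{\min}(A)$.*

*(i) $\mathbb E[\lambda_*^{-p}]<\infty$ for all $p<d$, and the condition number of $A$ has all moments. Yet the solutions of $-A(x/\varepsilon):D^2u^\varepsilon=1$ in $B_1$ with zero boundary values almost surely tend to $+\infty$ in $B_1$.*

*(ii) $\mathbb E[\lambda_*^{-p}]<\infty$ for all $p<d-1$. Yet for some $U$ and smooth $g$, the solutions of $A(x/\varepsilon):D^2u^\varepsilon=0$ almost surely do not converge uniformly along any sequence $\varepsilon\to0$.*

So the expectation of [AS] is false in ergodic media. Under finite range of dependence, the answer depends on the mode of convergence. Write $Q_z=z+[-\frac12,\frac12]^d$ for $z\in\mathbb Z^d$.

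**Theorem 3.** *Let $d\ge2$. Let $(A,f)$ be stationary and locally Hölder continuous, with $A>0$ and finite range of dependence. Let $F(M,y)=A(y):M+f(y)$, and assume that $H=\max_{Q_0}(|f|/\operatorname{tr}A)$ is integrable. There are a deterministic matrix $\bar a>0$ and a constant $\bar h$ such that the following hold, where $u$ solves $-\bar a:D^2u=\bar h$ in $U$, $u=g$ on $\partial U$.*

*(i) For all $U$ and $g$, $\sup_{x\in U}\mathbb E|u^\varepsilon(x)-u(x)|\to0$.*

*(ii) Suppose $f=1$. Then $\bar h>0$. For almost every $\omega$, the diffusion with generator $A:D^2$ started at $0$ converges under diffusive scaling to Brownian motion with covariance $2\bar a/\bar h$.*

*(iii) If $\mathbb E[H^p]<\infty$ for some $p$ with $p\ge d/2$ and $p>1$, then almost surely $u^\varepsilon\to u$ uniformly, for all $U$ and $g$.*

*These exponents are optimal. Parts (i) and (ii) can fail if $H$ only has all moments of order $p<1$. Part (iii) can fail with all moments of order $p<d/2$, and with $p=1$ when $d=2$.*

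For bounded $\Lambda$ and bounded source, the critical moments of $\lambda_*^{-1}$ are therefore as follows. Entries refer to uniform convergence unless stated otherwise.

| Equation | Ergodic | Finite range |
|---|---|---|
| No source, linear or nonlinear | $d-1$ | none needed |
| Linear, with source | $d$ (sufficiency in [AS]) | $d/2$; $1$ in mean and for the invariance principle |
| Nonlinear, with source | $d$ [AS] | $d$ [AS] |

### 1.4 Method and conventions

We use the obstacle problem of [CSW], but pass to its stationary infinite-volume limit. This removes the need for the large-scale oscillation estimates of [AS]. All that is then required is a barrier showing that sets of small density are negligible.

Monge–Ampère barriers go back to Alexandrov and Krylov. The use of percolation clusters comes from [GZ]. In Section 5, the separation of a unit-trace diffusion from its clock and the use of stopped occupation measures are as in [HM].

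We use standard viscosity theory [CC, CIL]. Since $F$ is uniformly elliptic on bounded sets, the Dirichlet and obstacle problems below have continuous solutions: mollify $F$ in $y$, then use the Krylov–Safonov estimates and stability. By (A3) the solutions are unique, hence measurable in $\omega$.

Constants $c,C$ are deterministic and may depend on the law of the coefficients. An event holds *with overwhelming probability* if it fails with probability at most $C\exp(-R^c)$.

## 2. Barriers

Let $\mathcal P(X)=\Lambda(y)\operatorname{tr}X_+-\lambda(y)\operatorname{tr}X_-$. This operator is monotone, subadditive and positively homogeneous, and
$$F(X,y)-\mathcal P(-Y)\le F(X+Y,y)\le F(X,y)+\mathcal P(Y).\tag{2.1}$$
For $N\ge0$ we have
$$\mathcal P(-N)\le-d\lambda(\det N)^{1/d},\tag{2.2}$$
$$\det N\ge(d\kappa)^{d-1}\ \Longrightarrow\ \mathcal P(I-N)\le0.\tag{2.3}$$
The first is the arithmetic–geometric mean inequality. The second is clear if $N\ge I$. Otherwise one eigenvalue of $N$ is below $1$, so another is at least $d\kappa$. Then $\mathcal P(I-N)\le(d-1)\Lambda-\lambda(d\kappa-1)\le0$.

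**Lemma 4.** *Let $W\ge0$ be bounded and upper semicontinuous on $\bar B_R$, and let $\delta>0$. There is a smooth concave $\psi$ on $\bar B_R$, vanishing on $\partial B_R$, with*
$$\det(-D^2\psi)\ge W,\qquad 0\le\psi\le C(d)R\Big(\int_{B_R}W\Big)^{1/d}+\delta.$$

*Proof.* Choose a smooth positive $\tilde W\ge W$ whose integral is close to that of $W$. By [CNS], the problem $\det(-D^2\psi)=\tilde W$ in a ball, with zero boundary values, has a concave solution that is smooth up to the boundary. Its gradient image contains a ball of radius $\max\psi/(2R)$ and has volume $\int\tilde W$. ∎

For $R\ge1$ and bounded $h\ge0$ on $\bar B_R$, define
$$\Theta_R(h)=R^{-2}\inf\big\{\max\psi:\ \psi\in C^2(\bar B_R),\ \psi\ge0,\ \mathcal P(D^2\psi+hI)\le0\text{ in }B_R\big\}.$$
The functional $\Theta_R$ is monotone, subadditive and positively homogeneous. For upper semicontinuous $h$, Lemma 4 and (2.3) give
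$$\Theta_R(h)\le C\Big(R^{-d}\int_{B_R}h^d\kappa^{d-1}\Big)^{1/d}.\tag{2.4}$$

Under (b) there is a second bound. Call $Q_z$ *bad* if $\kappa_z:=\max_{Q_z}\kappa>K$, and *good* otherwise. A *cluster* is a connected component of the union of the bad cubes. Let $S_z$ be the number of cubes in the cluster of $Q_z$, with $S_z=1$ if $Q_z$ is good.

There are at most $C^n$ connected sets of $n$ cubes containing $Q_0$, and each contains $cn$ mutually independent cubes. We may therefore fix $K$ so large that
$$\mathbb P[S_0\ge n]\le Ce^{-n}.\tag{2.5}$$

**Lemma 5.** *Assume (b). Let $h_z=\sup_{Q_z\cap\bar B_R}h$, with $h_z=0$ if the intersection is empty. Then*
$$\Theta_R(h)\le C\Big(R^{-d}\sum_z h_z^dS_z^{2d+1}\Big)^{1/d}.$$

*Proof.* Denote the sum by $\Sigma$. For a cluster $\mathcal K$, let $S_{\mathcal K}$ be its number of cubes, let $h_{\mathcal K}$ be the largest $h_z$ among them, and pick $y_{\mathcal K}\in\mathcal K$. Take a cutoff $\chi_{\mathcal K}$ equal to $1$ near $\mathcal K$, supported within distance $1/3$ of it, with $C^2$ norm at most $C(d)$. Distinct clusters are at distance at least $1$, so these supports are disjoint. Set
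$$\Psi=-\tfrac12\sum_{\mathcal K}h_{\mathcal K}\,\chi_{\mathcal K}\,|y-y_{\mathcal K}|^2.$$
On $\mathcal K$ we have $D^2\Psi=-h_{\mathcal K}I$. On the support of $\chi_{\mathcal K}$ we have $|\Psi|+|D^2\Psi|\le Ch_{\mathcal K}S_{\mathcal K}^2$. In particular $|\Psi|\le C\Sigma^{1/d}$.

For good $Q_z$ put $b_z=h_z+\max_{Q_z}|D^2\Psi|$. The support of $\chi_{\mathcal K}$ meets at most $3^dS_{\mathcal K}$ cubes, so $\sum b_z^d\le C\Sigma$. Let $\psi_0$ be given by Lemma 4 with $W=\sum_{\rm good}(Kb_z)^d\mathbf 1_{Q_z}$, and put
$$\psi=\psi_0+\Psi+\max|\Psi|.$$
On bad cubes, $D^2\psi+hI\le0$. On a good cube, (2.2) gives
$$\mathcal P(D^2\psi+hI)\le d\Lambda b_z-d\lambda Kb_z\le0.$$
Finally, $0\le\psi\le CR\Sigma^{1/d}+\delta$ with $\delta$ arbitrary. ∎

**Lemma 6.** *Assume (a) or (b). For each $\gamma>0$ there is $\delta>0$ such that, almost surely for all large $R$,*
$$\Theta_R(\mathbf 1_E)\le\gamma\quad\text{for every closed }E\subset\bar B_R\text{ with }|E|\le\delta|B_R|.$$
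*Under (b), this also holds for each $R$ with overwhelming probability.*

*Proof.* Under (a), combine (2.4), the ergodic theorem and
$$\int_E\kappa^{d-1}\le L^{d-1}|E|+\int_{B_R}\kappa^{d-1}\mathbf 1_{\{\kappa>L\}}.\tag{2.6}$$
Choose first $L$ large and then $\delta$ small.

Under (b), write $\mathbf 1_E\le\mathbf 1_{E\cap\{\kappa\le L\}}+\mathbf 1_{\{\kappa>L\}}$. By (2.4) and Lemma 5,
$$\Theta_R(\mathbf 1_E)\le C(L^{d-1}\delta)^{1/d}+C\Big(R^{-d}\sum_{|z|\le R+d}Y_z\Big)^{1/d},\qquad Y_z=S_z^{2d+1}\mathbf 1_{\{\kappa_z>L\}}.$$
By (2.5), $\mathbb EY_0\to0$ as $L\to\infty$.

Put $n=R^{1/10}$. With overwhelming probability, all $S_z$ in the sum are at most $n$. The variables $Y_z\mathbf 1_{\{S_z\le n\}}$ are bounded by $n^{2d+1}$ and have range of dependence $Cn$. Split them into $Cn^d$ families of independent variables. By Hoeffding's inequality, their average exceeds its mean by a fixed amount with probability at most $Cn^d\exp(-cR^dn^{-5d-2})$.

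So for large $L$ the second term is at most $\gamma/2$ with overwhelming probability. Now choose $\delta$. The almost sure statement follows from Borel–Cantelli along integers and the monotonicity of the sum in $R$. ∎

**Lemma 7.** *Under the hypotheses of Theorem 1, let $M\in\mathbb S^d$ and $\gamma>0$. There is $\delta>0$ such that the following holds almost surely for all large $R$. For every closed $E\subset\bar B_R$ with $|E|\le\delta|B_R|$ there is $\psi\in C^2(\bar B_R)$ with*
$$0\le\psi\le\gamma R^2,\qquad\mathcal P(D^2\psi)\le0\ \text{ in }B_R,$$
$$F(M+D^2\psi,y)\le0\le F(M-D^2\psi,y)\ \text{ in }E\cap B_R.$$

*Proof.* Let $\psi_1$ be nearly optimal for $\Theta_R((|M|+t_0)\mathbf 1_E)$. Let $\psi_2$ be given by Lemma 4 with $W=(\sigma/\lambda)^d\mathbf 1_E$, and put $\psi=\psi_1+\psi_2$. Then $\mathcal P(D^2\psi)\le0$. The size bound follows from Lemma 6 and the truncation (2.6) applied to $(\sigma/\lambda)^d$.

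At $y\in E\cap B_R$, choose $|t|\le t_0$ with $|F(tI,y)|=\sigma(y)$. Subadditivity and (2.2) give $\mathcal P(D^2\psi\pm(M-tI))\le-\sigma(y)$. Now apply (2.1) with $X=tI$. ∎

## 3. Proof of Theorem 1

### 3.1 Correctors

Let $v_R^M$ solve $F(M+D^2v,y)=0$ in $B_R$ with zero boundary values. By comparison, $v_R^M$ is nondecreasing in $M$, and
$$v_R^{M+tI}=v_R^M+\tfrac t2(R^2-|y|^2),\qquad|v_R^M-v_R^{M'}|\le\tfrac12|M-M'|R^2.\tag{3.1}$$
Take $\psi$ from Lemma 4 with $W=(\sigma/\lambda)^d$, and compare $v_R^0$ with $\pm(\psi+\frac{t_0}2(R^2-|y|^2))$. By the ergodic theorem, almost surely for large $R$,
$$|v_R^0|\le CR^2.\tag{3.2}$$

Define the deterministic sets
$$\mathcal S_-=\{M:\ R^{-2}\max(v_R^M)_+\to0\text{ a.s.}\},\qquad\mathcal S_+=\{M:\ R^{-2}\max(v_R^M)_-\to0\text{ a.s.}\}.$$

**Proposition 8.** $\mathcal S_-\cup\mathcal S_+=\mathbb S^d$.

*Proof.* Fix $M$. For a ball $B$, let $w_B$ solve the obstacle problem
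$$\min\{-F(M+D^2w,y),\,w\}=0\ \text{ in }B,\qquad w=0\ \text{ on }\partial B.$$
It solves the equation in $\{w_B>0\}$, so by (A3) it is the least nonnegative supersolution. Hence $w_B$ increases with $B$, and
$$w_\infty(y)=\sup_{B\ni y}w_B(y)\in[0,\infty]$$
is stationary. Fix $\gamma>0$, take $\delta$ from Lemma 7, and write $w=w_{B_R}$.

*Case 1: $\mathbb P[w_\infty(0)=0]>0$.* In the viscosity sense,
$$\mathcal P(D^2w)\ge-|F(M,y)|,\qquad-\mathcal P(-D^2w)\le|F(M,y)|\qquad\text{in }B_R.$$
For the first inequality at a zero of $w$, note that a test function touching from above there has nonnegative Hessian. The remaining cases follow from (2.1).

Apply the Krylov–Safonov Harnack inequality on an arbitrary fixed ball and let $R\to\infty$. This shows that $w_\infty$ is finite everywhere if it is finite at $0$. Being finite everywhere is an invariant event of positive probability, so it has probability one.

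Choose $L>0$ with $\mathbb P[w_\infty(0)\ge L]<\delta$. The closed set $E=\{w\ge L\}$ lies in $\{w_\infty\ge L\}$. By the ergodic theorem, $|E|\le\delta|B_R|$ for large $R$. With $\psi$ from Lemma 7, comparison in $\{w>L\}$ gives $w\le L+\psi$. Thus
$$v_R^M\le w\le L+\gamma R^2.$$
Since $\gamma$ is arbitrary, $M\in\mathcal S_-$.

*Case 2: $\mathbb P[w_\infty(0)=0]=0$.* The stationary set $Z_L=\{y:w_{B_L(y)}(y)=0\}$ satisfies $\mathbb P[0\in Z_L]<\delta/2$ for large $L$. By monotonicity in the ball,
$$E:=\{w=0\}\subset Z_L\cup(\bar B_R\setminus B_{R-L}).$$
So $|E|\le\delta|B_R|$ for large $R$. Take $\psi$ from Lemma 7.

The function $w-\psi$ is a subsolution in $B_R$. Off $E$ this follows from (2.1) and $\mathcal P(D^2\psi)\le0$. If $\varphi$ touches $w-\psi$ from above at a point of $E$, then $\varphi+\psi$ has a local minimum there, so
$$F(M+D^2\varphi,y)\ge F(M-D^2\psi,y)\ge0.$$
Hence $v_R^M\ge w-\psi\ge-\gamma R^2$, and $M\in\mathcal S_+$. ∎

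By (3.1), both sets $\mathcal S_\pm$ are closed. By (3.1) and (3.2), neither contains a whole line $\{M-tI:t\in\mathbb R\}$. Since a line is connected, it meets $\mathcal S_-\cap\mathcal S_+$. Thus there is a unique number $\bar F(M)$ such that, almost surely,
$$R^{-2}\big\|v_R^M-\tfrac12\bar F(M)(R^2-|y|^2)\big\|_{L^\infty(B_R)}\to0.\tag{3.3}$$
By (3.1), this holds for all $M$ on one event of full probability. The function $\bar F$ is nondecreasing and satisfies $\bar F(M+tI)=\bar F(M)+t$. In particular, $\bar F(M+N)-\bar F(M)\le\operatorname{tr}N$ for $N\ge0$.

### 3.2 Uniform ellipticity

By Lemma 6 and the ergodic theorem, there is $L$ with the following property. For large $R$, some $\psi$ with $0\le\psi\le R^2/4$ satisfies $\mathcal P(D^2\psi+\mathbf 1_{\{\kappa\ge L\}}I)\le0$ in $B_R$.

Let $N\ge0$ and $t=\operatorname{tr}N/(dL)$. Then $\mathcal P(tD^2\psi+tI-N)\le0$. This is immediate where $\kappa\ge L$. Elsewhere it follows from $\mathcal P(tI-N)\le d\Lambda t-\lambda\operatorname{tr}N\le0$. By (2.1) and comparison,
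$$v_R^{M+N}\ge v_R^M+\tfrac t2(R^2-|y|^2)-t\psi.$$
Evaluating at $0$ gives $\bar F(M+N)-\bar F(M)\ge\operatorname{tr}N/(2dL)$.

For the explicit bound under (a), shift $M$ by a multiple of $I$ so that $\bar F(M)=0$. Let $P>0$ and $t=\bar F(M+P)>0$. Apply Lemma 4 after a linear change of variables, together with (2.3) and the ergodic theorem. For large $R$ we obtain $\psi$ on the ellipsoid $\{y\cdot Py\le R^2\}$, vanishing on its boundary, with
$$\mathcal P(D^2\psi+tI)\le0,\qquad\psi\le C(d)\,tR^2\big(\mathbb E[\kappa^{d-1}]/\det P\big)^{1/d}.$$
Let $v$ and $v'$ be the correctors for $M$ and $M+P-tI$ on a ball $B_{CR}$ containing the ellipsoid. Both are $o(R^2)$ by (3.3). The function $v-\psi+\frac12(R^2-y\cdot Py)$ is a subsolution of the equation for $v'$. Comparison gives $\psi(0)\ge R^2/2-o(R^2)$, and hence
$$\det P\le C(d)\,t^d\,\mathbb E[\kappa^{d-1}].$$
Given $N\ge0$, $N\ne0$, take $s=\bar F(M+N)>0$ and $P=N+sI$. Then $t=2s$ and $\det P\ge|N|s^{d-1}$. Therefore $s\ge c(d)\operatorname{tr}N/\mathbb E[\kappa^{d-1}]$, as claimed.

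### 3.3 Convergence

We use the perturbed test function method of Evans [E]. Fix an environment in which (3.3) holds for all $M$, and let $\bar U\subset B_{R_0}$.

Suppose $q$ is a quadratic polynomial with $\bar F(D^2q)=0$. Then
$$q^\varepsilon=q+\varepsilon^2v^{D^2q}_{R_0/\varepsilon}(\cdot/\varepsilon)$$
solves the equation in (1.1) and converges uniformly to $q$. Comparison with $q^\varepsilon\pm C$ shows that $u^\varepsilon$ stays bounded as $\varepsilon\to0$. Let $u^*$ and $u_*$ be its upper and lower half-relaxed limits on $\bar U$.

*Claim.* Let $\varphi$ be $C^2$ near $x_0\in\bar U$, and suppose $u^*-\varphi$ has a local maximum at $x_0$ relative to $\bar U$. If $x_0\in U$, or if $x_0\in\partial U$ and $u^*(x_0)>g(x_0)$, then $\bar F(D^2\varphi(x_0))\ge0$.

Suppose instead that $\bar F(D^2\varphi(x_0))=-t<0$. Let $q$ have value $u^*(x_0)$, gradient $D\varphi(x_0)$ and Hessian $D^2\varphi(x_0)+tI$ at $x_0$. Then $\bar F(D^2q)=0$. For small $r$ we have $u^*<q$ on $\bar U\cap\partial B_r(x_0)$ and $g<q$ on $\partial U\cap\bar B_r(x_0)$. So for some $\delta>0$ and all small $\varepsilon$, $u^\varepsilon\le q^\varepsilon-\delta$ on $\partial(U\cap B_r(x_0))$. Comparison gives $u^*(x_0)\le q(x_0)-\delta$, a contradiction. This proves the claim.

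In particular, $u^*$ is a subsolution of $\bar F=0$ in $U$.

Now let $x_0\in\partial U$. Choose a finite closed cone $\mathcal C$ with vertex $x_0$ and axis $e$, such that $\mathcal C\cap\bar U=\{x_0\}$ and $(\mathcal C+se)\cap\bar U=\emptyset$ for small $s>0$. Let $V$ be a large ball with $\mathcal C$ removed. Let $\bar{\mathcal P}$ be the maximal Pucci operator with the ellipticity constants of $\bar F$, and solve
$$\bar{\mathcal P}(D^2b)=-1\ \text{ in }V,\qquad b=|x-x_0|\ \text{ on }\partial V.$$
By the exterior cone condition and the Evans–Krylov theorem, $b\in C(\bar V)\cap C^2(V)$. Moreover $b>0$ except at $x_0$.

Given $\gamma>0$, choose $L>|\bar F(0)|$ with $g<g(x_0)+\gamma+Lb$ on $\partial U$. For small $s$, the function $\varphi=g(x_0)+\gamma+Lb(\cdot-se)$ is $C^2$ near $\bar U$, exceeds $g$ on $\partial U$, and satisfies $\bar F(D^2\varphi)<0$. By the claim, $u^*-\varphi$ has no positive maximum on $\bar U$. Letting $s\to0$ and then $\gamma\to0$ gives $u^*(x_0)\le g(x_0)$.

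The symmetric statements hold for $u_*$. Comparison for $\bar F$ yields $u^*\le u\le u_*$, which is uniform convergence. ∎

## 4. Proof of Theorem 2

**Construction.** Work in dimension $n\ge1$. For $k\ge1$ put
$$r_k=10^{k^2},\qquad\nu_k=2^{-k-n-1},\qquad\alpha_k=(n-1)(1-1/k),\qquad L_k=r_k^{\,n-\alpha_k}/\nu_k.$$
Take independent Poisson processes of balls, those of level $k$ having radius $r_k$ and intensity $\nu_k/|B_{r_k}|$. Delete every ball that meets another ball of the same or a higher level. A given ball survives with probability at least $1-2^n\sum_j\nu_j=1/2$. The surviving balls are disjoint and locally finite. Their configuration is ergodic, being a factor of a Poisson process.

In a surviving ball of level $k$, let $s$ be the distance to the center and $e$ the radial unit vector. Choose smooth radial functions, with derivatives bounded uniformly in $k$, as follows:

- $\zeta_k\in[0,1]$ is supported in $[2,r_k-1]$ and equals $1$ on $[3,r_k-2]$;
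- $\theta\in[1/L_k,1]$ equals $1/L_k$ for $s\le1$ and $1$ for $s\ge2$.

Set
$$a=I-(1-\tfrac1k)\zeta_k(s)(I-e\otimes e),\qquad\beta=\exp\Big(\alpha_k\int_s^{r_k}\zeta_k(t)\frac{dt}t\Big).$$
Outside the balls put $a=I$ and $\beta=\theta=1$. Let $A_n=\theta a$.

We have $I/k\le a\le I$ on balls of level $k$, so $\lambda_{\min}(a)^{-1}$ has all moments. Since $n-\alpha_k\to1$, for every $0<p<n$,
$$\mathbb E\sup_{B_1}\lambda_{\min}(A_n)^{-p}\le1+C\sum_k\nu_k\big(k^p+r_k^{-n}L_k^p\big)<\infty.$$

The field $\beta a$ is divergence free, because
$$\operatorname{div}(\beta a)=(\beta'+\alpha_k\zeta_k\beta/s)\,e=0.$$
Since $\beta\le(r_k/s)^{n-1}$, we have $\mathbb E\beta\le1+n\sum_k\nu_k<\infty$. Since $\beta\ge cr_k^{\alpha_k}$ for $s\le1$,
$$\mathbb E[\beta/\theta]\ge c\sum_k\nu_kr_k^{\alpha_k-n}L_k=\infty.\tag{4.1}$$

**Truncated problems.** Let $h_m=\min(1/\theta,m)$. Let $w_m^\varepsilon$ solve $-a(x/\varepsilon):D^2w=h_m(x/\varepsilon)$ in a ball $B_r(x_0)$, with zero boundary values. By Theorem 1(a),
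$$w_m^\varepsilon\to c_m(r^2-|x-x_0|^2)\quad\text{uniformly},$$
with $c_m$ independent of the ball.

For $\varphi\in C_c^\infty(B_r(x_0))$, two integrations by parts give
$$\int(\beta h_m)(x/\varepsilon)\,\varphi=-\int w_m^\varepsilon\,(\beta a)(x/\varepsilon):D^2\varphi.$$
By the ergodic theorem, $\mathbb E[\beta h_m]=2c_m\mathbb E[\beta\operatorname{tr}a]$. So $c_m\to\infty$ by (4.1).

**Part (i).** Take $n=d$ and $A=A_d$. Comparison in $B_1$ gives $u^\varepsilon\ge w_m^\varepsilon$ for every $m$. Hence $u^\varepsilon\to\infty$.

**Part (ii).** Take $n=d-1$ and $A(y',y_d)=\operatorname{diag}(A_{d-1}(y'),1)$. Let $U=B_1\times(-1,1)$, with $B_1\subset\mathbb R^{d-1}$, and $g=1-x_d^2$. Then $0\le u^\varepsilon\le1$.

For $B_r(x_0')\subset B_1$, the function
$$1-\frac{w_m^\varepsilon(x')}{c_mr^2}+\frac{1-x_d^2}{2c_mr^2}$$
is a supersolution in $B_r(x_0')\times(-1,1)$, because $\theta h_m\le1$. It is at least $1$ on the lateral boundary. It is at least $-o(1)$ on the top and bottom, where $u^\varepsilon=0$. Therefore
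$$\limsup_{\varepsilon\to0}u^\varepsilon(x_0',x_d)\le\frac1{2c_mr^2}.$$
Letting $m\to\infty$ shows that $u^\varepsilon\to0$ at every point of $U$. Since $u^\varepsilon\in C(\bar U)$ and $g\not\equiv0$, no subsequence converges uniformly. ∎

## 5. Proof of Theorem 3

### 5.1 The unit-trace diffusion

We work on the canonical space of the field $(A,f)$, which is ergodic. Put
$$a=A/\operatorname{tr}A,\qquad h=f/\operatorname{tr}A,\qquad H_z=\max_{Q_z}|h|.$$
The equation becomes $-a(x/\varepsilon):D^2u^\varepsilon=h(x/\varepsilon)$. Let $\lambda,\Lambda$ be the extreme eigenvalues of $a$, so that (b) holds.

Let $X$ be the diffusion with generator $a:D^2$ [SV], with law $\mathbf P_x$ and exit times $T_V$. Write
$$G_V\phi(x)=\mathbf E_x\int_0^{T_V}\phi(X_t)\,dt,\qquad G_R=G_{B_R}.$$
The norm $\|\cdot\|_\infty$ is the spatial supremum. Since $\operatorname{tr}a=1$, we have $G_R1=(R^2-|x|^2)/2$ in $B_R$.

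By Itô's formula, $G_R\phi\le R^2\Theta_R(\phi)$ for $\phi\ge0$. Suppose $\phi\ge0$ is $\mathbb Z^d$-stationary. Lemma 5, the $L^2$ maximal ergodic inequality, Hölder's inequality and (2.5) then give
$$\mathbb E\sup_{R\ge1}R^{-2}\|G_R\phi\|_\infty\le C\Big\|\sup_{Q_0}\phi\Big\|_{L^{4d}(\mathbb P)}.\tag{5.1}$$

For bounded $\phi$, expanding the square and using the Markov property gives
$$\mathbf E_x\Big(\int_0^{t\wedge T_{B_R}}\phi(X_s)\,ds\Big)^2\le4t\,\|\phi\|_\infty\|G_R\phi\|_\infty.\tag{5.2}$$

Apply Section 3 to the operator $a:M$. Its corrector $v_R^M=G_R(a:M)$ is linear in $M$. Hence $\bar F(M)=\bar a:M$ for a matrix $\bar a>0$ with trace $1$.

**Lemma 9.** *For each $\gamma>0$, $\|G_R(a-\bar a)\|_\infty\le\gamma R^2$ with overwhelming probability.*

*Proof.* Suppose $\bar a:M=0$. By (3.3), $M+\gamma I\notin\mathcal S_-$, so this matrix falls under Case 2 of Proposition 8.

The set $Z_L$ there has finite range of dependence. By Hoeffding's inequality, the required density bound holds with overwhelming probability. So does the conclusion of Lemma 7, by Lemma 6 and because $\sigma=0$. On this event $v_R^{M+\gamma I}\ge-\gamma R^2$, hence $v_R^M\ge-2\gamma R^2$.

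Apply this to $M=\pm(M_0-(\bar a:M_0)I)$, with $M_0$ ranging over a basis of $\mathbb S^d$. ∎

### 5.2 Good scales

Fix $\ell\ge1$ such that $Q_0\subset B_\ell$ and the field on $Q_0$ is independent of the field outside $B_\ell$. Let
$$\mathcal E_r=\{y:\ y\cdot\bar a^{-1}y<r^2\}\subset B_r.$$
Fix $\eta\in(0,\frac12)$ and put $\alpha=d-2-\eta$. Call a scale $r$ *good* if the following hold from every starting point on $\partial\mathcal E_r$.

- **(G1)** $X$ hits $\partial\mathcal E_{r/2}$ before $\partial\mathcal E_{2r}$ with probability at most $1/(1+2^\alpha)$.
- **(G2)** If $d=2$, then with probability at least $c_0$ the path of $X$ makes a loop surrounding $\mathcal E_{r/2}$ before leaving $\mathcal E_{2r}\setminus\bar{\mathcal E}_{r/2}$.

For Brownian motion with generator $\bar a:D^2$, the probability in (G1) is $1/(1+2^{d-2})$, which is strictly smaller than the stated bound. The event in (G2) contains an open set of paths, namely a neighborhood of a curve that winds around the annulus and crosses itself transversally. Let $2c_0>0$ be its Brownian probability. By symmetry it can be taken independent of the starting point.

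There is $\gamma>0$ such that $\|G_{4r}(a-\bar a)\|_\infty\le\gamma r^2$ implies that $r$ is good. Otherwise take a sequence of fields, scales and starting points violating this, with $\gamma\to0$. Rescale to $r=1$ and pass to a subsequence along which the starting points converge. Continue each process after it leaves $B_4$ by an independent Brownian motion with generator $\bar a:D^2$. By (5.2), the brackets converge in probability to $2t\bar a$. The martingale central limit theorem [EK, Theorem 7.1.4] gives convergence in law to that Brownian motion. This contradicts the failure of (G1) or (G2).

Fix a dyadic $r_0$ with $\bar B_{2\ell}\subset\mathcal E_{r_0/2}$. Let $\rho\ge r_0$ be the least dyadic number such that all dyadic $r\ge\rho$ are good, and put $\rho_z=\rho\circ\tau_z$. By Lemma 9, $\rho$ has all moments. Moreover, $\rho_z$ depends only on the field outside $B_\ell(z)$, so it is independent of $H_z$.

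Observe $X$ at its successive passages between the surfaces $\partial\mathcal E_{2^k\rho}$. By (G1), comparison with the gambler's ruin problem gives the following.

- If $d\ge3$, the probability of ever reaching $\bar{\mathcal E}_\rho$ from $\partial\mathcal E_{2^k\rho}$ is at most $2^{-\alpha k}$.
- If $d=2$, the probability of reaching $\partial\mathcal E_{2^k\rho}$ before $\bar{\mathcal E}_\rho$, starting from $\partial\mathcal E_{2\rho}$, is at least $c2^{-\eta k}$.

Each excursion from $\bar{\mathcal E}_\rho$ to $\partial\mathcal E_{2\rho}$ has mean duration at most $2\rho^2$. Counting excursions, we obtain for $R\ge1$
$$G_R\mathbf 1_{Q_z}(x)\le C\rho_z^d\times\begin{cases}(1+|x-z|)^{2-d+\eta},&d\ge3,\\ R^\eta,&d=2.\end{cases}\tag{5.3}$$

### 5.3 A first-moment bound

The next estimate decouples the depth of a trap from the time the unit-trace diffusion spends in it.

**Proposition 10.** *Let $\xi_z=\xi_0\circ\tau_z\ge0$ depend only on the field in $Q_z$. For $R\ge3\ell$,*
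$$\sup_x\ \mathbb E\Big[G_R\Big(\sum_z\xi_z\mathbf 1_{Q_z}\Big)(x)\Big]\le CR^2\,\mathbb E\xi_0.$$

*Proof.* Let $V=B_{2R}$, and fix $z$ such that $Q_z$ meets $B_R$. Then $\bar B_{2\ell}(z)\subset V$. Let $\pi(x)$ be the probability of hitting $\bar B_\ell(z)$ before leaving $V$, with $\pi=0$ outside $V$. Put $e=1-\pi$ and
$$e_-=\min_{z+\partial\mathcal E_{2\rho_z}}e,\qquad e_+=\max_{\partial B_{2\ell}(z)}e>0.$$

We first show that $e_-\ge ce_+$. If $d\ge3$, then $e_-\ge1-2^{-\alpha}$, which suffices.

If $d=2$, consider the component of $\{e>e_+/2\}$ containing a point of $\partial B_{2\ell}(z)$ where $e=e_+$. If it were bounded, it would lie in $V\setminus\bar B_\ell(z)$, where $a:D^2e=0$. This would contradict the maximum principle. So the component is unbounded and meets every loop surrounding $z+\mathcal E_{\rho_z}$. By (G2) at scale $2\rho_z$ and optional stopping, $e_-\ge c_0e_+/2$.

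Now put
$$s=\sup_{\bar B_\ell(z)}G_V\mathbf 1_{Q_z},\qquad s'=\inf_{\bar B_\ell(z)}G_V\mathbf 1_{B_{2\ell}(z)}.$$
The strong Markov property gives $G_V\mathbf 1_{Q_z}\le s\pi$ and $G_V\mathbf 1_{B_{2\ell}(z)}\ge s'\pi$. Stopping on $z+\partial\mathcal E_{2\rho_z}$ and on $\partial B_{2\ell}(z)$, respectively, yields
$$s\le2\rho_z^2+(1-e_-)s,\qquad s'\ge\ell^2+(1-e_+)s'.$$
Thus $\Gamma_z=\rho_z^2\pi/e_+$ satisfies
$$G_V\mathbf 1_{Q_z}\le C\Gamma_z,\qquad\Gamma_z\le\rho_z^2\,G_V\mathbf 1_{B_{2\ell}(z)}.$$

The function $\Gamma_z$ depends only on the field outside $B_\ell(z)$, so it is independent of $\xi_z$. The expectation in the statement is therefore at most
$$C\,\mathbb E\xi_0\sum_z\mathbb E\Gamma_z(x)\le C\,\mathbb E\xi_0\ \mathbb E\Big[G_{2R}\Big(\sum_z\rho_z^2\mathbf 1_{B_{2\ell}(z)}\Big)(x)\Big].$$
The last expectation is at most $CR^2$ by (5.1). ∎

### 5.4 Proof of (i)

Let $h_m$ be $h$ truncated at $\pm m$. Theorem 1(b) applies to $a:M+h_m$, with $t_0=m$ and $\sigma=0$. By linearity and (3.3), the effective operator is $\bar a:M+\bar h_m$, where
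$$R^{-2}\|G_R(h_m-\bar h_m)\|_\infty\to0\quad\text{a.s.}\tag{5.4}$$
The corresponding solutions $u_m^\varepsilon$ are deterministically bounded and converge uniformly, almost surely.

By Proposition 10,
$$\sup_x\mathbb E\,G_R|h-h_m|(x)\le CR^2\,\mathbb E[H\mathbf 1_{\{H>m\}}].$$
Together with (5.4), this shows that $\bar h_m$ is Cauchy. Call its limit $\bar h$. If $U\subset B_{R_0}$, then
$$|u^\varepsilon-u_m^\varepsilon|(x)\le\varepsilon^2\,G_{R_0/\varepsilon}|h-h_m|(x/\varepsilon).\tag{5.5}$$
Taking expectations, then $\varepsilon\to0$, then $m\to\infty$ proves (i).

### 5.5 Proof of (ii)

Now $h=1/\operatorname{tr}A$. The diffusion with generator $A:D^2$ is $X$ time-changed by the inverse of the clock $\mathcal T_t=\int_0^th(X_s)\,ds$.

For small $b\in(0,1)$, Lemma 6 and the ergodic theorem give $G_R\mathbf 1_{\{h\le b\}}\le R^2/4$ for large $R$. Hence $\bar h\ge\bar h_1\ge b/2>0$.

Use (5.2) with $R=L\sqrt t$, the bound $\mathbf P_0[T_{B_R}\le t]\le2/L^2$, and (3.3) and (5.4). For almost every $\omega$, they show that
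$$\frac1t\int_0^ta(X_s)\,ds\to\bar a,\qquad\frac1t\int_0^th_m(X_s)\,ds\to\bar h_m$$
in $\mathbf P_0$-probability. The first limit gives the invariance principle for $X$. It remains to prove that, almost surely,
$$\lim_{m\to\infty}\limsup_{t\to\infty}\frac1t\int_0^t(h-h_m)(X_s)\,ds=0.\tag{5.6}$$
Indeed, then $\mathcal T_t/t\to\bar h$ in probability. Since $\mathcal T$ is increasing, the rescaled clock converges locally uniformly, and (ii) follows.

Define probability measures on $\Omega$ by
$$\mathbb Q_R(\Phi)=2R^{-2}\,\mathbb E\,\mathbf E_0\int_0^{T_{B_R}}\Phi(\tau_{X_t}\omega)\,dt.$$
By (2.4) and inner regularity of the occupation measure, $\mathbb Q_R\ll\mathbb P$. By Lemma 6 and Markov's inequality, every event $\mathcal A$ satisfies
$$\mathbb Q_R(\mathcal A)\le2\gamma+\mathbb P(\mathcal A)/\delta+C\exp(-R^c),$$
where $\delta,C,c$ depend on $\gamma$. So the densities for $R\in\mathbb N$ are uniformly integrable. A subsequence converges weakly in $L^1$ to the density of a probability measure $\mathbb Q\ll\mathbb P$.

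For bounded $\Phi$, shifting time by $s$ changes $\mathbb Q_R(\Phi)$ by at most $4sR^{-2}\sup|\Phi|$. Hence $\mathbb Q$ is invariant for the Markov process $\tau_{X_t}\omega$. By (5.4), $\mathbb Q(h_m(0))=\bar h_m$, so $\mathbb Q(h(0))=\bar h<\infty$. Birkhoff's theorem now gives (5.6), $\mathbf P_0$-almost surely, for $\mathbb Q$-almost every $\omega$. This set of environments has positive $\mathbb P$-measure.

The event (5.6) is invariant under time shifts of the path. Its $\mathbf P_x$-probability is therefore an $a$-harmonic function of $x$. By the strong maximum principle, it equals $1$ everywhere if it does so at one point. So the set of environments in which (5.6) holds $\mathbf P_0$-almost surely is translation invariant. By ergodicity it has full measure.

### 5.6 Proof of (iii)

If $d\ge3$, take $p=d/2$ and $\nu=1/(8d)$. If $d=2$, take $\nu\in(0,1)$ with $(2-\nu)p>2$. In Section 5.2, choose $\eta$ with $2\eta<\min(p-1,\nu)$. Put
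$$\xi_{j,z}=\mathbf 1_{\{2^j<H_z\le2^{j+1}\}},\qquad\phi_j=2^{j+1}\sum_z\xi_{j,z}\mathbf 1_{Q_z}.$$
By (5.5), it suffices to show that almost surely
$$\lim_{J\to\infty}\limsup_{R\to\infty}R^{-2}\Big\|\sum_{j\ge J}G_R\phi_j\Big\|_\infty=0.\tag{5.7}$$
By monotonicity we may restrict to dyadic $R$. We need two estimates.

**A bound at one scale.** We claim that
$$\big\|\,\|G_R\phi_j\|_\infty\big\|_{L^{4d}(\mathbb P)}\le CR^{2\eta}\,2^j\,(1+R^22^{-jp}).\tag{5.8}$$
Let $x,z$ range over the lattice points of $\bar B_{R+d}$. By (5.3),
$$\|G_R\phi_j\|_\infty\le C2^jR^\eta\,\max_z\rho_z^d\,\max_x\Sigma_x,\qquad\Sigma_x=\sum_z\xi_{j,z}(1+|x-z|)^{2-d}.$$
The weights lie in $[0,1]$ and sum to at most $CR^2$, while $\mathbb E\xi_{j,z}\le C2^{-jp}$.

Split $\Sigma_x$ into boundedly many sums $\Sigma$ of independent terms. Each satisfies $\mathbb Ee^\Sigma\le e^{2\mathbb E\Sigma}$. Hence $\|\Sigma_x\|_{L^q}\le C_q(1+R^22^{-jp})$ for every finite $q$. Each of the two maxima costs a factor $CR^{d/q}$ in $L^q$. Taking $q$ large proves (5.8).

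**Passage to larger scales.** For $\mathbb Z^d$-stationary $\phi\ge0$ and $r\ge d$, we claim that
$$\mathbb E\sup_{R\ge r}R^{-2}\|G_R\phi\|_\infty\le Cr^{-2}\big\|\,\|G_{2r}\phi\|_\infty\big\|_{L^{4d}(\mathbb P)}.\tag{5.9}$$
Put $\Xi_z=\|G_{B_{2r}(z)}\phi\|_\infty$. Consider the successive excursions from $\bar B_r(z)$ to $\partial B_{2r}(z)$ that start before $T_{B_R}$. They stay in $B_{4R}$. Conditionally on the past, each has mean duration at least $r^2$, and the integral of $\phi$ along it has mean at most $\Xi_z$. Therefore
$$G_R(\phi\mathbf 1_{B_r(z)})\le r^{-2}\,\Xi_z\,G_{4R}\mathbf 1_{B_{2r}(z)}.$$
Every point lies in at least $cr^d$ of the balls $B_r(z)$. Summing over $z$ gives
$$G_R\phi\le CG_{4R}\tilde\phi,\qquad\tilde\phi=r^{-d-2}\sum_z\Xi_z\mathbf 1_{B_{2r}(z)}.$$
Now (5.1) and Minkowski's inequality give (5.9).

We split the sum in (5.7) into three ranges.

*Levels $2^j\le R$.* By (5.9) with $r=2^j$ and (5.8),
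$$\mathbb E\sup_{R\ge2^j}R^{-2}\|G_R\phi_j\|_\infty\le C2^{2\eta j}\big(2^{-j}+2^{-(p-1)j}\big).$$
This is summable in $j$. So almost surely the contribution of these levels tends to $0$ as $J\to\infty$, uniformly in $R$.

*Levels $R<2^j\le R^{2-\nu}$.* By (5.8), their total contribution has expectation at most $CR^{2\eta}(R^{-\nu}+R^{1-p})$. This is summable over dyadic $R$, so the contribution tends to $0$ almost surely.

*Levels $2^j>R^{2-\nu}$.* These involve only the *deep* sites, meaning those with $|z|\le R+d$ and $H_z>R^{2-\nu}$. If $d=2$, the expected number of deep sites is at most $CR^{2-(2-\nu)p}$, so eventually there are none.

If $d\ge3$, a site is deep with probability at most $CR^{-d+1/16}$. By Borel–Cantelli, the following hold almost surely for large dyadic $R$.

1. There are at most $R^{1/8}$ deep sites, by Markov's inequality.
2. No two deep sites are at a distance in $[2\ell,R^{1/2}]$. By independence, the expected number of such pairs is at most $CR^{-d/2+1/8}$.
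3. We have $\max_{|z|\le R+d}\rho_z^dH_z=o(R^2)$. Indeed, independence gives $\mathbb E(\rho_0^dH_0)^{d/2}<\infty$, so $\sum_z\mathbb P[\rho_z^dH_z>\gamma|z|^2]<\infty$ for all $\gamma>0$.

By item 2, at most $C$ deep sites lie within distance $R^{1/2}/2$ of any point. Using (5.3) and $\alpha\ge1/2$, we obtain
$$\Big\|\sum_{2^j>R^{2-\nu}}G_R\phi_j\Big\|_\infty\le o(R^2)\,\big(1+R^{1/8-\alpha/2}\big)=o(R^2).$$
This proves (5.7), and hence (iii).

### 5.7 Optimality

We use a scalar trap model, as in [GZ] and [AS, Section 5]. Let $(y_i)$ be a unit-intensity Poisson process with i.i.d. marks $\mu_i\ge1$, distributed as $\mu$. Put
$$\theta(y)=\min\Big\{1,\ \inf_i\big(\mu_i^{-1}+(|y-y_i|-1)_+\big)\Big\}.$$
Take $A=\theta I$, $f=1$, $U=B_1$ and $g=0$. The field is Lipschitz, has finite range of dependence, and satisfies $\mathbb EH^p\le C\,\mathbb E\mu^p$. The equation is $-\Delta u^\varepsilon=1/\theta(x/\varepsilon)$.

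If $\mathbb E\mu=\infty$, then $\mathbb E[1/\theta]=\infty$. By the ergodic theorem, $\bar h_m=\mathbb Eh_m\to\infty$. Hence $u^\varepsilon\to\infty$ and $\mathcal T_t/t\to\infty$, so (i) and (ii) fail.

For (iii), take $\varepsilon=1/(2|y_i|)$ with $|y_i|$ large. The Green function of the ball gives
$$u^\varepsilon(\varepsilon y_i)\ge c\,\frac{\mu_i}{|y_i|^2}\quad(d\ge3),\qquad u^\varepsilon(\varepsilon y_i)\ge c\,\frac{\mu_i\log|y_i|}{|y_i|^2}\quad(d=2).$$
Suppose $\mathbb E\mu^{d/2}=\infty$ if $d\ge3$, or $\mathbb E[\mu\log\mu]=\infty$ if $d=2$. Then the marked points at which the right side exceeds any given constant have infinite intensity measure. Thus $\limsup_{\varepsilon\to0}\|u^\varepsilon\|_\infty=\infty$ almost surely.

In each case the law of $\mu$ can be chosen to have all the moments listed in the theorem. ∎
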